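\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\textsl{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tc}{top}
\DeclareMathOperator{\mx}{max}
\DeclareMathOperator{\lcm}{lcm}

\title[Graphical shuffles and conforming networks]{Graphical shuffles, convex hulls of deformed permutahedra, \\ and the depth of conforming networks}
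\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A ReLU network is conforming when all its neurons are linear on the chambers of the braid arrangement.
Hertrich, Basu, Di Summa and Skutella introduced this model to attack their conjecture that the maximum of $n$ numbers requires logarithmic depth.
The conjecture is now known to fail for general networks, but the counterexamples are not conforming, and the depth needed by conforming networks was only known to lie between $\Omega(\log\log n)$ and~$O(\log n)$.
We disprove the conjecture in this model as well, even up to constant factors: $O(\sqrt{\log n})$ hidden layers suffice.
Geometrically, we construct two Minkowski sums of coordinate simplices with at most $k$ vertices, whose convex hull is a deformed permutahedron with a simplex on $k \, e^{\Omega(\sqrt{\log k})}$ vertices in its signed Minkowski decomposition.
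Our tool is the graphical shuffle, a multiplicative analogue of the shuffle of deformed permutahedra.

\medskip
\noindent
\textsc{msc classes.} 52B12, 68T07, 06E30, 05C48
\end{abstract}

\maketitle

\section*{Introduction}

The \defn{ReLU networks} are the alternating compositions of affine maps and of the coordinatewise positive part $x \mapsto x^+ := \max(0,x)$.
They compute precisely the continuous piecewise linear functions~\cite{ABMM}, and by~\cite{WS} the number of hidden layers needed for all such functions on~$\R^n$ is the number needed for $\max(0, x_1, \dots, x_n)$.
A knockout tournament computes this maximum with $\lceil \log_2(n+1) \rceil$ hidden layers, and C.~Hertrich, A.~Basu, M.~Di~Summa and M.~Skutella conjectured that this is optimal~\cite{HBDS}.
This is true for integer weights~\cite{HHL}, and true up to a constant factor for fractions in any fixed base~\cite{AHM}.
For arbitrary weights, it was disproved in~\cite{BBHSY}.
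After further progress in~\cite{Ruess}, it turned out that two hidden layers always suffice~\cite{BHRSY}, see also~\cite{Zimmermann}.

The \defn{conforming networks} are those whose neurons only bend along the hyperplanes $x_i = x_j$ and $x_i = 0$, that is, along the hyperplanes on which the maximum itself bends.
The tournament is conforming, whereas the shallow networks just mentioned create many other bends and cancel them in the output.
The first evidence for the conjecture was obtained in this model: two conforming hidden layers cannot compute $\max(0, x_1, \dots, x_4)$~\cite{HBDS}.
Later, M.~Grillo, C.~Hertrich and G.~Loho proved that conforming networks need $\Omega(\log\log n)$ hidden layers, whatever their widths and their real weights~\cite{GHL}.
The depth hierarchy thus does not collapse in this model.
To our knowledge, it remained open whether the conjecture holds there, and no sublogarithmic upper bound was known.
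Our main result gives a negative answer.

\begin{theorem}
\label{thm:main}
For $n \ge 2$, the function $\max(0, x_1, \dots, x_n)$ is computed by a conforming ReLU network with rational weights and $O(\sqrt{\log n})$ hidden layers.
\end{theorem}

The \defn{deformed permutahedra}~\cite{Edmonds, Postnikov} provide the geometry behind this statement.
In terms of support functions, a conforming network alternates signed Minkowski sums with convex hulls of two polytopes, and never leaves the family of deformed permutahedra.
Each deformed permutahedron is a signed Minkowski sum of faces of the standard simplex in a unique way~\cite{ABD}, and its \defn{degree} is the largest number of vertices of a face appearing in this sum.
The question is how much one convex hull can raise the degree.
In the tournament, it doubles the degree.
The closest earlier result is an example of~\cite{GHL}, stated in terms of maxout networks, where it raises the degree from $3$ to~$7$.
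We show that the factor is unbounded.

\begin{theorem}
\label{thm:hull}
There is a constant $c > 0$ such that, for any $k \ge 1$, there are two deformed permutahedra $\PP$ and $\QQ$ of degree at most $k$ for which $\conv(\PP \cup \QQ)$ is a deformed permutahedron of degree at least $k \, e^{c\sqrt{\log k}}$.
\end{theorem}

Our construction resembles the \defn{shuffle} of F.~Chapoton and V.~Pilaud~\cite{CP}.
This operation places two deformed permutahedra on disjoint sets of coordinates, and couples them by one Minkowski summand for each edge of a complete bipartite graph.
Compatibility with the braid fan is automatic, and all the new combinatorics comes from the coupling.
Being additive, the shuffle cannot create high degrees.
We work with functions on the vertices of the cube and couple them by one \emph{factor} for each edge of a graph.

\begin{definition}
The \defn{graphical shuffle} of a function $f : \{0,1\}^V \to \R$ along a regular graph $G = (V,E)$ is the function $f \big( (b_v)_{v \in V} \big) \prod_{e \in E} t_e$.
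Here, $t_e$ is a positive affine function of a block of variables attached to the edge~$e$, and $b_v$ is an increasing Boolean function of the blocks attached to the vertex~$v$ and to its incident edges.
They are specified in Definition~\ref{def:shuffle}.
\end{definition}

We arrange that the leading part of~$b_v$ contains the reciprocal~$1/t_e$ for each edge~$e$ incident to~$v$.
As a polynomial on the cube, this reciprocal has the largest possible degree.
The factor~$t_e$ cancels it in a monomial of~$f$ containing one endpoint of~$e$, but not in a monomial containing both.
If $G$ is an expander, then short monomials contain few edges, and their degree grows more slowly than that of the full monomial.
Complete bipartite graphs already give sublogarithmic depth, and sparse expanders give Theorem~\ref{thm:main}.
We do not determine the optimal depth: a gap remains between our upper bound and the lower bound of~\cite{GHL}.

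\medskip
Section~\ref{sec:preliminaries} gathers the material we need on the cube, deformed permutahedra, conforming networks, codes and expanders.
Section~\ref{sec:shuffles} constructs the graphical shuffle and measures its effect on degrees.
Section~\ref{sec:applications} derives Theorems~\ref{thm:main} and~\ref{thm:hull}, and an extension to all piecewise linear functions.

\section{Preliminaries}
\label{sec:preliminaries}

We fix our conventions on functions on the cube (Section~\ref{subsec:cube}), deformed permutahedra (Section~\ref{subsec:permutahedra}), conforming networks (Section~\ref{subsec:networks}), and codes and expanders (Section~\ref{subsec:codes}).
All statements of this section are known.
In particular, the translation of conforming networks into set functions is due to~\cite{GHL}.
Logarithms are natural, and $[n] := \{1, \dots, n\}$.

\subsection{Functions on the cube}
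\label{subsec:cube}

Let $V$ be a finite set.
We order $\{0,1\}^V$ componentwise, and denote its minimum and maximum by $\zero$ and~$\one$.
A function is \defn{increasing} if it weakly preserves the order, and \defn{Boolean} if it takes its values in~$\{0,1\}$.

\begin{definition}
Any function $f : \{0,1\}^V \to \R$ has a unique expression $f(s) = \sum_{I \subseteq V} c_I \prod_{i \in I} s_i$.
Its \defn{degree} $\deg f$ is the largest $|I|$ such that $c_I \ne 0$, and its \defn{top coefficient} is $\tc(f) := c_V$.
If the variables of~$f$ are split into two groups $y$ and~$z$, then $\tc_y(f)$ denotes the top coefficient of $y \mapsto f(y,z)$, which is a function of~$z$.
\end{definition}

We have $\deg(ff') \le \deg f + \deg f'$ and $\tc(f) = \tc_z(\tc_y(f))$, and the top coefficient is multiplicative on functions of disjoint sets of variables.
For $s, s' \in \{0,1\}^V$ and $T \subseteq V$, let $(s_T, s'_{V \ssm T})$ be the point which agrees with~$s$ on~$T$ and with~$s'$ elsewhere.
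One checks on monomials that
\begin{equation}
\label{eq:difference}
\sum_{T \subseteq V} (-1)^{|V \ssm T|} f(s_T, s'_{V \ssm T}) = \tc(f) \prod_{v \in V} (s_v - s'_v).
\end{equation}

\begin{example}
\label{exm:reciprocal}
For $z \in \{0,1\}^g$, let $t(z) := 1 + \sum_{i \in [g]} (1-z_i)$.
This function has degree~$1$, while its reciprocal has degree~$g$.
Indeed, \eqref{eq:difference} with $s = \one$ and $s' = \zero$ gives
\[
\tc(1/t) = \sum_{j = 0}^g \binom{g}{j} \frac{(-1)^j}{j+1} = \int_0^1 (1-u)^g \, du = \frac{1}{g+1}.
\]
\end{example}

\subsection{Deformed permutahedra}
\label{subsec:permutahedra}

The \defn{braid fan} in $\R^V$ is defined by the hyperplanes $x_i = x_j$.
Each of its chambers is the sum of the line $\R\one$ and of the cone generated by a maximal chain of~$\{0,1\}^V$.

\begin{definition}
A \defn{braid function} is a continuous function $F : \R^V \to \R$ which is linear on each chamber of the braid fan.
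Its \defn{degree} is the degree of its restriction to~$\{0,1\}^V$.
A \defn{deformed permutahedron} is a polytope~$\PP$ whose support function $h_\PP(x) := \max_{p \in \PP} \langle p, x \rangle$ is a braid function.
\end{definition}

For $\varnothing \ne I \subseteq V$, the simplex $\triangle_I := \conv \{e_i \mid i \in I\}$ has support function $\mx_I(x) := \max_{i \in I} x_i$, which restricts to $1 - \prod_{i \in I} (1-s_i)$ on the cube.
A braid function is determined by its restriction to the cube, so that triangularity gives the following statement, see~\cite{Lovasz, ABD}.

\begin{proposition}
\label{prop:extension}
The restriction to $\{0,1\}^V$ is a linear isomorphism from the braid functions to the functions vanishing at~$\zero$.
The functions $\mx_I$ with $1 \le |I| \le k$ form a basis of the space of braid functions of degree at most~$k$.
\end{proposition}

We call \defn{extension} the inverse of this isomorphism.
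The degree of a deformed permutahedron, as defined in the introduction, is the degree of its support function.

\begin{remark}
The shuffle of $\PP \subseteq \R^m$ and $\QQ \subseteq \R^n$ defined in~\cite{CP} has support function
\[
h_\PP(x_1, \dots, x_m) + h_\QQ(x_{m+1}, \dots, x_{m+n}) + \sum_{e \in E(K_{m,n})} \mx_e(x).
\]
Its degree is thus the maximum of $2$ and of the degrees of $\PP$ and~$\QQ$.
\end{remark}

\subsection{Conforming networks}
\label{subsec:networks}

It is convenient to treat the constant~$0$ as an additional variable~$x_0$, and to work with functions invariant under translation by~$\one$.

\begin{definition}
\label{def:networks}
Let $\Net_0(V)$ be the linear span of the functions $x_i - x_j$ for $i,j \in V$.
For $\ell \ge 0$, let $\Net_{\ell+1}(V)$ be the linear span of the functions~$F^+$ such that $F \in \Net_\ell(V)$ and $F^+$ is a braid function.
\end{definition}

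Take $V = \{0, \dots, n\}$ and set $x_0 = 0$.
Any function of $\Net_\ell(V)$ then becomes the output of a ReLU network with $\ell$ hidden layers, with no biases and no skip connections, where the input and the output of each neuron are linear on each region defined by the hyperplanes $x_i = x_j$ and $x_i = 0$.
This is a \defn{conforming network} in the sense of~\cite{HBDS, GHL}.

\begin{definition}
A function $f : \{0,1\}^V \to \R$ is \defn{conforming} if $f(\zero) = f(\one) = 0$ and $f(s) f(s') \ge 0$ whenever $s \le s'$.
\end{definition}

\begin{proposition}
\label{prop:conforming}
If $F$ is the extension of a conforming function~$f$, then $F^+$ is a braid function, and it is the extension of~$f^+$.
\end{proposition}

\begin{proof}
The function $F$ vanishes on $\R\one$ and does not take both signs on a chain of~$\{0,1\}^V$.
Hence, on each chamber, $F^+$ coincides either with $F$ or with~$0$.
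\end{proof}

\begin{example}
\label{exm:doubling}
The function $f = s_1 \cdots s_k - s_{k+1} \cdots s_{2k}$ is conforming of degree~$k$, and its positive part $f^+ = s_1 \cdots s_k \, (1 - s_{k+1} \cdots s_{2k})$ has degree~$2k$.
\end{example}

\subsection{Codes and expanders}
\label{subsec:codes}

We use three classical facts.
The first is a case of the Gilbert--Varshamov bound.
The \defn{weight} of a word of~$\F_2^K$ is its number of non-zero entries.

\begin{proposition}
\label{prop:code}
For any $D \ge 1$, there is a linear subspace of $\F_2^{8D}$ of dimension $3D$ whose non-zero words all have weight at least~$D$.
\end{proposition}

\begin{proof}
The number of words of weight at most $D$ is at most $(8e)^D < 2^{5D}$.
Hence, for any subspace of dimension less than~$3D$, some word is at distance more than~$D$ from this subspace.
Starting from the zero subspace, we add such a word to the basis $3D$ times.
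\end{proof}

\begin{definition}
For a graph $G = (V,E)$ and $J \subseteq V$, let $e(J)$ be the number of edges with both endpoints in~$J$.
For $0 < \eta \le 1$, a $d$-regular graph is an \defn{$\eta$-expander} if $e(J) \le (1-\eta) \, d \, |J|/2$ whenever $|J| \le |V|/2$.
Equivalently, at least $\eta \, d \, |J|$ edges leave each such~$J$.
\end{definition}

For instance, $K_{m,m}$ is a $1/2$-expander.
By~\cite{Bollobas}, a random cubic graph is a $2/33$-expander with probability tending to~$1$.
Choosing any connected cubic graph for each of the finitely many remaining sizes, we obtain the second fact.

\begin{proposition}[\cite{Bollobas}]
\label{prop:expander}
There is $0 < \eta \le 1$ such that, for any even $n \ge 4$, there is a $3$-regular $\eta$-expander with $n$ vertices.
\end{proposition}

\begin{proposition}[\cite{Hanson}]
\label{prop:lcm}
We have $\lcm(1, \dots, m) < 3^m$ for all $m \ge 1$.
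In particular, $\lcm(1, \dots, g+1) \le 8^g$ for all $g \ge 2$.
\end{proposition}

\section{Graphical shuffles}
\label{sec:shuffles}

We first build the Boolean functions placed at the vertices of the graph (Section~\ref{subsec:comparators}).
We then define the graphical shuffle (Section~\ref{subsec:operation}), study its degree and that of its positive part (Section~\ref{subsec:degrees}), and iterate it (Section~\ref{subsec:numerology}).

\subsection{Comparators}
\label{subsec:comparators}

Fix $D \ge 1$ and an increasing function $\varphi : \{0,1\}^D \to [8^D]$.
We want an increasing Boolean function whose leading part records the integer~$\varphi(z)$, and in which all other dependence on~$z$ is absorbed in lower terms.

Let $K := 8D$, and let $C \subseteq \F_2^K$ be a subspace as in Proposition~\ref{prop:code}, with basis $w^1, \dots, w^{3D}$.
For $u \in \{0,1\}^K$, define
\[
H(u) := 1 + \sum_{r \in [3D]} 2^{r-1} \big( \langle w^r, u \rangle \bmod 2 \big).
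\]
The map $H$ takes each value of $[8^D]$ equally often.
It is the standard resilient function associated to a linear code~\cite{CGHFRS}.

\begin{definition}
\label{def:comparator}
The \defn{comparator} of~$\varphi$ is the following Boolean function~$b$ of $y = (u,u') \in \{0,1\}^{2K}$ and $z \in \{0,1\}^D$.
Compare the word $u + u' \in \{0,1,2\}^K$ with the word $1 \cdots 1$ in lexicographic order.
\begin{itemize}
\item If it is smaller, then $b(y,z) := 0$.
\item If it is larger, then $b(y,z) := 1$.
\item If it is equal, then $b(y,z) := 1$ when $H(u) \le \varphi(z)$, and $b(y,z) := 0$ otherwise.
\end{itemize}
\end{definition}

\begin{proposition}
\label{prop:comparator}
The comparator $b$ of $\varphi$ has the following properties.
\begin{enumerate}
\item It is increasing, and $b(\zero, z) = 0$ and $b(\one, z) = 1$ for all~$z$.
\item We have $b(y,z) = A(y,z) + \varphi(z) B(y)$, where $A$ and $B$ have degree at most~$16D$.
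\item We have $\tc_y(b) = \alpha + \beta \, \varphi(z)$, where $\alpha$ and $\beta \ne 0$ are constants depending only on~$D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Raising a coordinate of~$y$ makes the word $u+u'$ strictly larger.
If $b$ was equal to~$1$, this word was at least $1 \cdots 1$, so that it becomes larger than $1 \cdots 1$ and $b$ remains equal to~$1$.
Moreover, $b$ is increasing in~$z$ since $\varphi$ is.
The values at $y = \zero$ and $y = \one$ are clear.
This shows~(1).

Let $\nu_i := u_i + u'_i - 2 u_i u'_i$ be the indicator function of $u_i + u'_i = 1$, and let $\theta(u,z)$ be the indicator function of $H(u) \le \varphi(z)$.
Then
\[
b(y,z) = \sum_{i \in [K]} u_i u'_i \prod_{j < i} \nu_j \; + \; \theta(u,z) \prod_{i \in [K]} \nu_i.
\]
For fixed~$z$, the function $\theta(u,z)$ only depends on the parities of the $\langle w^r, u \rangle$.
It is thus a linear combination of the characters $(-1)^{\langle w, u \rangle}$ for $w \in C$, and the coefficient of the trivial character is its mean value $\varphi(z)/8^D$.
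In other words, there are functions $a_w : \{0,1\}^D \to \R$ such that
\[
\theta(u,z) = \frac{\varphi(z)}{8^D} + \sum_{w \in C \ssm \{0\}} a_w(z) \prod_{i \,:\, w_i = 1} (1 - 2u_i).
\]
Since $(1-2u_i) \, \nu_i = u'_i - u_i$ on the cube, we obtain $b = A + \varphi B$ with $B := 8^{-D} \prod_{i \in [K]} \nu_i$ and
\[
A := \sum_{i \in [K]} u_i u'_i \prod_{j < i} \nu_j \; + \sum_{w \in C \ssm \{0\}} a_w(z) \prod_{i \,:\, w_i = 1} (u'_i - u_i) \prod_{i \,:\, w_i = 0} \nu_i.
\]
The function $B$ and the first sum of~$A$ only involve the $2K = 16D$ variables~$y$.
Each term of the second sum has degree at most $2K - D$ in~$y$, because $w$ has weight at least~$D$, and degree at most~$D$ in~$z$.
This shows~(2).

Finally, the product of all variables~$y$ only appears in~$B$, with coefficient $\beta := (-2)^K/8^D$, and in the term $i = K$ of the first sum of~$A$, with coefficient $\alpha := (-2)^{K-1}$.
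This shows~(3).
\end{proof}

\subsection{Graphical shuffle operation}
\label{subsec:operation}

Fix a $d$-regular simple graph $G = (V,E)$ with $d \ge 1$ and $n$ vertices, and an integer $g \ge 2$.
Let $L := \lcm(1, \dots, g+1)$.
We attach a block of variables $z_e \in \{0,1\}^g$ to each edge~$e$, and a block of variables $y_v \in \{0,1\}^{16dg}$ to each vertex~$v$.
These blocks are disjoint, so that the total number of variables is
\begin{equation}
\label{eq:size}
n' := 16dgn + \frac{dgn}{2} = \frac{33 \, dgn}{2}.
\end{equation}
For $e \in E$ and $v \in V$, we set
\[
t_e := 1 + \sum_{i \in [g]} (1 - z_{e,i})
\qquad\text{and}\qquad
\varphi_v := \prod_{e \ni v} \frac{L}{t_e}.
\]
The function $t_e$ is decreasing with values in $[g+1]$.
Hence $\varphi_v$ is an increasing function of $dg$ variables, with values in $[8^{dg}]$ by Proposition~\ref{prop:lcm}.
We can thus apply Definition~\ref{def:comparator} with $D = dg$.

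\begin{definition}
\label{def:shuffle}
For $v \in V$, let $b_v$ be the comparator of $\varphi_v$, in the variables $y_v$ and $(z_e)_{e \ni v}$.
The \defn{graphical shuffle} of $f : \{0,1\}^V \to \R$ along~$G$ is the function on $\{0,1\}^{n'}$ given by
\[
f \star_g G := f \big( (b_v)_{v \in V} \big) \prod_{e \in E} t_e.
\]
\end{definition}

\begin{proposition}
\label{prop:shuffleConforming}
We have $(f \star_g G)^+ = f^+ \star_g G$.
If $f$ is conforming (resp.~has integer values), then so is (resp.~has) $f \star_g G$.
\end{proposition}

\begin{proof}
The product of the $t_e$ is a positive integer.
By Proposition~\ref{prop:comparator}\,(1), the map $(y,z) \mapsto (b_v)_{v \in V}$ preserves the order, and sends $\zero$ to $\zero$ and $\one$ to~$\one$.
\end{proof}

\subsection{Degrees}
\label{subsec:degrees}

The next two statements both rest on the identity
\begin{equation}
\label{eq:poles}
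\prod_{v \in J} \varphi_v \prod_{e \in E} t_e = L^{d|J|} \prod_{e \in E} t_e^{\, 1 - |e \cap J|}
\qquad\text{for all } J \subseteq V.
\end{equation}
The factor of an edge~$e$ on the right is $t_e$, $1$ or $1/t_e$, according to whether $e$ has zero, one or two endpoints in~$J$.
By Example~\ref{exm:reciprocal}, its degree is respectively $1$, $0$ or~$g$.

\begin{proposition}
\label{prop:lowDegree}
If $G$ is an $\eta$-expander and $\deg f \le k$ for some real number $k \le n/2$, then
\[
\deg (f \star_g G) \le \frac{(33-\eta) \, dgk}{2} + \frac{dn}{2}.
\]
\end{proposition}

\begin{proof}
By linearity, we can assume that $f = \prod_{v \in I} s_v$ with $|I| \le k$.
Write $b_v = A_v + \varphi_v B_v$ as in Proposition~\ref{prop:comparator}\,(2).
Then
\[
f \star_g G = \sum_{J \subseteq I} \Big( \prod_{v \in I \ssm J} A_v \prod_{v \in J} B_v \Big) \Big( \prod_{v \in J} \varphi_v \prod_{e \in E} t_e \Big).
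\]
The first bracket has degree at most $16dgk$.
By~\eqref{eq:poles}, the second has degree at most $|E| + g \, e(J)$.
We conclude since $|E| = dn/2$, and since $|J| \le k \le n/2$ implies $e(J) \le (1-\eta) \, dk/2$.
\end{proof}

\begin{proposition}
\label{prop:fullDegree}
If $f$ has degree~$n$, then $f \star_g G$ has degree~$n'$.
\end{proposition}

\begin{proof}
Let $y$ denote the union of the blocks~$y_v$.
The block $y_v$ only appears in~$b_v$.
Hence only the monomial $\prod_{v \in V} s_v$ of~$f$ contributes to $\tc_y(f \star_g G)$, and Proposition~\ref{prop:comparator}\,(3) and~\eqref{eq:poles} give
\[
\tc_y(f \star_g G) = \tc(f) \prod_{v \in V} (\alpha + \beta \varphi_v) \prod_{e \in E} t_e = \tc(f) \sum_{J \subseteq V} \alpha^{n - |J|} (\beta L^d)^{|J|} \prod_{e \in E} t_e^{\, 1 - |e \cap J|}.
\]
We now take the top coefficient in the variables~$z$.
If $J \ne V$, some edge~$e$ is not contained in~$J$.
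The corresponding term has degree at most $1 < g$ in the block~$z_e$, so it does not contribute.
By Example~\ref{exm:reciprocal}, the term $J = V$ yields
\[
\tc(f \star_g G) = \frac{(\beta L^d)^n}{(g+1)^{|E|}} \, \tc(f) \ne 0. \qedhere
\]
\end{proof}

\subsection{Numerology}
\label{subsec:numerology}

We now follow the ratio between the degrees of $f^+$ and $f$ along a sequence of graphical shuffles.

\begin{definition}
An \defn{$(n,R)$-amplifier} is a conforming function $f : \{0,1\}^n \to \mathbb{Z}$ such that $\deg f^+ = n$ and $\deg f \le n/R$.
\end{definition}

\begin{proposition}
\label{prop:step}
Let $f$ be an $(n,R)$-amplifier with $R \ge 2$, let $G$ be a $d$-regular $\eta$-expander on~$[n]$, and let $g \ge 2R/\eta$.
Then $f \star_g G$ is an $(n', \lambda R)$-amplifier, where $n' = 33 \, dgn/2$ and $\lambda := 66/(66-\eta) > 1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:shuffleConforming}, the function $f \star_g G$ is conforming with integer values, and its positive part is $f^+ \star_g G$.
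The latter has degree~$n'$ by Proposition~\ref{prop:fullDegree}.
Since $dn/2 \le \eta \, dgn/(4R)$, Proposition~\ref{prop:lowDegree} with $k = n/R$ gives
\[
\deg (f \star_g G) \le \frac{(33-\eta) \, dgn}{2R} + \frac{\eta \, dgn}{4R} = \frac{(66-\eta) \, dgn}{4R} = \frac{n'}{\lambda R}. \qedhere
\]
\end{proof}

\begin{corollary}
\label{coro:iteration}
There are constants $\lambda > 1$ and $\kappa > 0$ such that, for any $j \ge 0$, there is an $(n_j, 2\lambda^j)$-amplifier with $\log n_j \le \kappa \, (j+1)^2$.
\end{corollary}

\begin{proof}
Take $\eta$ as in Proposition~\ref{prop:expander} and $\lambda := 66/(66-\eta)$.
Example~\ref{exm:doubling} provides a $(4,2)$-amplifier, so we set $n_0 := 4$.
Given an $(n_j, 2\lambda^j)$-amplifier with $n_j \ge 4$ even, we apply Proposition~\ref{prop:step} with a $3$-regular $\eta$-expander and with $g := 2 \lceil 2\lambda^j/\eta \rceil \le 8\lambda^j/\eta$.
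We obtain an $(n_{j+1}, 2\lambda^{j+1})$-amplifier, where $n_{j+1} = 99 \, (g/2) \, n_j$ is even and at most $396 \, \lambda^j n_j/\eta$.
By induction,
\[
\log n_j \le \log 4 + j \log (396/\eta) + \binom{j}{2} \log \lambda. \qedhere
\]
\end{proof}

\begin{corollary}
\label{coro:growth}
There is a constant $c > 0$ such that, for any integer $k \ge 1$, there are an integer $n \ge \max \big( 2k, \, k \, e^{c\sqrt{\log k}} \big)$ and a conforming function $f : \{0,1\}^n \to \mathbb{Z}$ with $\deg f \le k$ and $\deg f^+ = n$.
\end{corollary}

\begin{proof}
Assume first that $k$ is large.
Let $j := \lfloor \sqrt{(\log k)/\kappa} \rfloor - 1$, so that $n_j \le k$, and let $r := \lfloor 2\lambda^j k/n_j \rfloor \ge \lambda^j k/n_j$.
In the amplifier of Corollary~\ref{coro:iteration}, substitute for each variable a product of $r$ new variables.
This substitution preserves the order and the points $\zero$ and~$\one$, commutes with the positive part, and multiplies all degrees by~$r$.
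We obtain a conforming function of $n := r n_j$ variables, of degree at most $r n_j/(2\lambda^j) \le k$, whose positive part has degree $n \ge \lambda^j k$.
For any fixed $c < (\log \lambda)/\sqrt{\kappa}$, we have $\lambda^j \ge \max \big( 2, e^{c\sqrt{\log k}} \big)$ when $k$ is large enough.
The finitely many remaining values of~$k$ are covered by Example~\ref{exm:doubling}, after decreasing~$c$ if needed.
\end{proof}

\section{Convex hulls and conforming networks}
\label{sec:applications}

In this section, we translate Corollary~\ref{coro:growth} to deformed permutahedra (Section~\ref{subsec:hulls}), to networks for the maximum (Section~\ref{subsec:maximum}), and to networks for arbitrary piecewise linear functions (Section~\ref{subsec:general}).

\subsection{Convex hulls}
\label{subsec:hulls}

The two polytopes can even be chosen as Minkowski sums of dilated faces of the standard simplex, with no Minkowski difference.

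\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Take $f$ and $n$ as in Corollary~\ref{coro:growth}.
By Proposition~\ref{prop:extension}, the extension of~$f$ can be written as $F = \sum_{1 \le |I| \le k} c_I \mx_I$.
Define
\[
\PP := \sum_{c_I > 0} c_I \, \triangle_I
\qquad\text{and}\qquad
\QQ := \sum_{c_I < 0} |c_I| \, \triangle_I.
\]
These are deformed permutahedra of degree at most~$k$, and $F = h_\PP - h_\QQ$.
The support function of $\conv(\PP \cup \QQ)$ is $\max(h_\PP, h_\QQ) = h_\QQ + F^+$.
By Proposition~\ref{prop:conforming}, it is a braid function, and it has degree~$n$ since $n > k$.
\end{proof}

\subsection{The maximum}
\label{subsec:maximum}

We still have to pass from one neuron of high degree to all braid functions of that degree.
For a finite set~$U$, let $\Lin_k(U)$ denote the space of braid functions on~$\R^U$ of degree at most~$k+1$ which vanish at~$\one$.
For $\varnothing \ne I \subseteq U$ and $w \in U \ssm I$, let
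\[
\gamma_{I,w} := \mx_{I \cup \{w\}} - \mx_I,
\]
which is the extension of $s_w \prod_{i \in I} (1 - s_i)$.

\begin{proposition}
\label{prop:generators}
For $k \ge 1$, the space $\Lin_k(U)$ is spanned by the functions $\gamma_{I,w}$ with $|I| \le k$.
In particular, $\Lin_1(U) \subseteq \Net_1(U)$.
\end{proposition}

\begin{proof}
Since $\mx_I(\one) = 1$, Proposition~\ref{prop:extension} shows that $\Lin_k(U)$ is spanned by the differences $\mx_I - \mx_J$, where $I$ and $J$ are non-empty of size at most~$k+1$.
As $k+1 \ge 2$, we can go from $I$ to $J$ through such sets, adding or removing one element at a time.
The last claim holds because $\gamma_{\{i\},w} = (x_w - x_i)^+$.
\end{proof}

\begin{proposition}
\label{prop:layer}
Assume that there is a conforming function $f$ on $\{0,1\}^n$ with $\deg f \le k$ and $\deg f^+ = n$.
If $\Lin_k(U) \subseteq \Net_\ell(U)$, then $\Lin_n(U) \subseteq \Net_{\ell+1}(U)$.
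\end{proposition}

\begin{proof}
Consider $I \subseteq U$ with $1 \le |I| \le n$ and $w \in U \ssm I$, and choose a surjection $\pi : [n] \to I$.
For $T \subseteq [n]$ and $s \in \{0,1\}^U$, let $s^T \in \{0,1\}^n$ be given by $s^T_v := s_{\pi(v)}$ if $v \in T$ and $s^T_v := 1$ otherwise.
Define
\[
f_T(s) := s_w \, f(s^T).
\]
This function has degree at most $k+1$.
It vanishes at $\zero$ because of the factor~$s_w$, and at $\one$ because $f(\one) = 0$.
Since $s \mapsto s^T$ preserves the order, $f_T$ is conforming.
Its extension~$F_T$ thus belongs to $\Lin_k(U) \subseteq \Net_\ell(U)$.
By Proposition~\ref{prop:conforming}, $F_T^+$ belongs to $\Net_{\ell+1}(U)$ and is the extension of $s_w \, f^+(s^T)$.
Now~\eqref{eq:difference} gives
\[
\sum_{T \subseteq [n]} (-1)^{n - |T|} \, s_w \, f^+(s^T) = \tc(f^+) \, s_w \prod_{v \in [n]} (s_{\pi(v)} - 1) = (-1)^n \tc(f^+) \, s_w \prod_{i \in I} (1 - s_i).
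\]
Taking extensions, we obtain
\[
\gamma_{I,w} = \frac{1}{\tc(f^+)} \sum_{T \subseteq [n]} (-1)^{|T|} F_T^+ \in \Net_{\ell+1}(U),
\]
and we conclude by Proposition~\ref{prop:generators}.
\end{proof}

\begin{proposition}
\label{prop:depth}
There is a constant $\delta > 0$ such that $\Lin_k(U) \subseteq \Net_\ell(U)$ for all finite sets~$U$ and all integers $k \ge 1$ and $\ell \ge 1 + \sqrt{\log k}/\delta$.
\end{proposition}

\begin{proof}
Let $k_1 := 1$, and let $k_{\ell+1}$ be the integer~$n$ given by Corollary~\ref{coro:growth} for $k = k_\ell$.
By Propositions~\ref{prop:generators} and~\ref{prop:layer}, we have $\Lin_{k_\ell}(U) \subseteq \Net_\ell(U)$ for all $\ell \ge 1$.
Set $a_\ell := \sqrt{\log k_\ell}$ and $\delta := \min(c/3, 1/2)$.
We have $a_2 \ge \sqrt{\log 2} \ge \delta$, and $a_\ell \ge \delta$ implies
\[
a_{\ell+1}^2 \ge a_\ell^2 + c \, a_\ell \ge a_\ell^2 + 3 \delta a_\ell \ge (a_\ell + \delta)^2.
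\]
Hence $a_\ell \ge \delta \, (\ell - 1)$ for all $\ell \ge 1$.
Our assumption on~$\ell$ thus gives $k_\ell \ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $U = \{0, \dots, n\}$, the function $\mx_U - x_0$ belongs to $\Lin_n(U)$.
We apply Proposition~\ref{prop:depth} and set $x_0 = 0$.
The functions of Corollary~\ref{coro:growth} have integer values, so that all linear combinations used in Propositions~\ref{prop:generators} and~\ref{prop:layer} can be taken with rational coefficients.
\end{proof}

\begin{remark}
One can also iterate Proposition~\ref{prop:step} with complete bipartite graphs, as in the shuffle of~\cite{CP}.
The degree $d = n/2$ then roughly squares the number of variables at each step, by~\eqref{eq:size}.
The factor $e^{c\sqrt{\log k}}$ of Corollary~\ref{coro:growth} is replaced by a positive power of~$\log k$, which gives $O(\log n / \log\log n)$ hidden layers.
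\end{remark}

\begin{remark}
By~\cite{AHM}, a network for the maximum whose weights have denominators dividing a power of a fixed integer needs $\Omega(\log n)$ hidden layers.
Any proof of Theorem~\ref{thm:main} must therefore divide by arbitrarily large primes.
Here they enter through $L = \lcm(1, \dots, g+1)$, which appears in the top coefficient computed in Proposition~\ref{prop:fullDegree}, and this coefficient is inverted in Proposition~\ref{prop:layer}.
\end{remark}

\subsection{Piecewise linear functions}
\label{subsec:general}

Finally, Theorem~\ref{thm:main} extends to all continuous piecewise linear functions, with a depth depending only on the dimension.
The reduction to maxima of $m+1$ terms goes back to~\cite{WS}; we include it since we need these terms to be pieces of the function itself.

\begin{corollary}
Let $m \ge 2$, let $\Phi : \R^m \to \R$ be a continuous piecewise linear function with affine pieces $p_1, \dots, p_q$, and let $p_0 := 0$.
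Then $\Phi$ is computed by a ReLU network with $O(\sqrt{\log m})$ hidden layers, whose neurons are all affine on each region defined by the hyperplanes $p_i = p_j$.
\end{corollary}

\begin{proof}
Let $U := \{0, \dots, q\}$ and $p := (p_i)_{i \in U} : \R^m \to \R^U$.
By~\cite{Ovchinnikov}, $\Phi$ is a maximum of minima of its pieces.
Hence $\Phi = F \circ p$ for some braid function~$F$.
Subtracting a multiple of~$x_0$, we can assume that $F(\one) = 0$.

Consider $I \subseteq U$ with $|I| \ge m+2$.
There are real numbers $(c_i)_{i \in I}$, not all zero, such that $\sum_i c_i = 0$ and $\sum_i c_i p_i$ is a non-negative constant.
Let $J := \{i \in I \mid c_i < 0\}$, which is a proper non-empty subset of~$I$, and let $Z_I := (\min_{j \in J} x_j - \mx_{I \ssm J})^+$.
If $Z_I \circ p$ were positive at some point, then $\sum_i c_i p_i$ would be negative there.
Hence $Z_I \circ p = 0$.
On the other hand, $Z_I$ is the extension of $\prod_{j \in J} s_j \prod_{i \in I \ssm J} (1-s_i)$, which vanishes at~$\one$ and whose unique monomial of degree~$|I|$ is $\pm \prod_{i \in I} s_i$.
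Subtracting multiples of the functions~$Z_I$ from~$F$, by decreasing size of~$I$, we can thus assume that $F \in \Lin_m(U)$.
It remains to compose the network given by Proposition~\ref{prop:depth} with~$p$.
\end{proof}

\end{document}
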